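# Evasiveness without Monotonicity: Query Bounds for Hereditary and Separating Graph Properties

Claude

*Autonomous unpublished manuscript*

## Abstract

A property of $n$-vertex graphs is *evasive* if every algorithm that decides it by querying vertex pairs must query all $\binom n2$ pairs on some input. Karp's conjecture says that every nontrivial monotone property is evasive. It is open even up to a factor $1+o(1)$. Without monotonicity, $O(n)$ queries can suffice.

We study two replacements for monotonicity. A property is *hereditary* if it is closed under deleting vertices. It is *separating* if it takes different values on the empty and the complete graph, a hypothesis proposed by Rivest and Vuillemin in 1976. We prove the following.

1. Every nontrivial hereditary property needs $(1-o(1))\binom n2$ queries. The bound holds for certificate complexity and for the degree modulo any fixed prime, and it extends to uniform hypergraphs.
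2. If the property has finitely many forbidden induced subgraphs, it needs $\binom n2-O(n\log n)$ queries.
3. Every separating property of $m\times n$ bipartite graphs needs $\Omega(mn)$ queries, for all $m$ and $n$.
4. Every separating property of graphs needs $\Omega(n^{3/2})$ queries. In fact, its certificate complexity times its degree is $\Omega(n^3)$, and this product bound is tight.

We do not prove exact evasiveness in (1) and (2), and we do not reach a quadratic bound in (4).

## 1 Introduction

Many graph algorithms read their input one entry of the adjacency matrix at a time. How many entries they must read is one of the oldest questions in complexity theory. For a property $f$ of $n$-vertex graphs, let $D(f)$ be the number of entries that the best deterministic algorithm reads in the worst case.

Rosenberg [Ros73] conjectured that $D(f)=\Omega(n^2)$ for every nontrivial property. This is false: scorpion graphs can be recognized with $6n$ queries [BEL74]. The usual repair is to assume that $f$ is *monotone*, that is, preserved under adding edges or preserved under deleting edges. Under this assumption the quadratic bound holds [RV76], and Karp's conjecture predicts $D(f)=\binom n2$. The best published bound for general $n$ is $n^2/3-o(n^2)$ [ST13].

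Many familiar properties are not monotone. Examples are being perfect, being chordal, and excluding an induced copy of a fixed graph. The topological method behind the strongest monotone bounds does not apply to them, because their members do not form a simplicial complex. We prove lower bounds for two general families of such properties.

Besides $D(f)$, we bound the certificate complexity $C(f)$, the degree $\deg(f)$ of the polynomial that represents $f$, and its degree $\deg_p(f)$ modulo a prime $p$. All three are at most $D(f)$.

**Hereditary Properties.** A class $\mathcal P$ of graphs is *hereditary* if it is closed under isomorphism and induced subgraphs. It is *nontrivial* if it contains arbitrarily large graphs but not all graphs. We write $\Phi_n$ for its indicator function on graphs with vertex set $[n]$. Our first result is the asymptotic form of Karp's conjecture, with heredity in place of monotonicity.

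> **Main Theorem 1.** Let $\mathcal P$ be a nontrivial hereditary class and let $p$ be a prime.
>
> - Both $C(\Phi_n)$ and $\deg_p(\Phi_n)$ are at least $(1-o(1))\binom n2$.
> - If $\mathcal P$ is defined by finitely many forbidden induced subgraphs, then $\deg_p(\Phi_n)\ge\binom n2-O(n\log n)$.
>
> The error terms depend only on $\mathcal P$ and $p$.

Certificate complexity is a lower bound for zero-error randomized algorithms, and $\deg_2$ is a lower bound for decision trees that may query parities. Hence neither model can save a constant fraction of the queries.

The second part shows that detecting an induced copy of any fixed graph on at least two vertices takes all but $O(n\log n)$ queries. Theorem 4.7 extends the first part to hypergraphs. Corollary 4.6 determines, up to a factor $1+o(1)$, the Weisfeiler–Leman dimension of counting induced subgraphs in $\mathcal P$.

**Separating Properties of Bipartite Graphs.** Call a Boolean function *separating* if it takes different values on the all-zero and the all-one input. Every nontrivial monotone function is separating.

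Rivest and Vuillemin [RV76] conjectured that every separating function with a transitive symmetry group is evasive. They proved this when the number of variables is a prime power. Illies [Ill78] refuted the conjecture for general groups. This leaves the analogue of Rosenberg's question: do separating *graph* properties need a constant fraction of all queries? For bipartite graphs, the answer is yes.

> **Main Theorem 2.** For all $m,n\ge1$, every separating property $f$ of $m\times n$ bipartite graphs has $\deg(f)\ge mn/512$.

The degree is at most a constant times the square of the bounded-error quantum query complexity [ABKRT21]. So these properties need $\Omega(\sqrt{mn})$ quantum queries, which Grover search shows to be optimal.

**Separating Properties of Graphs.** For ordinary graphs, we know of no earlier superlinear bound that covers all separating properties.

> **Main Theorem 3.** For all $n\ge2$, every separating property $f$ of $n$-vertex graphs satisfies
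> $$C(f)\cdot\deg(f)\ge \frac{n^3}{55296}.$$
> In particular, $D(f)\ge n^{3/2}/236$.

The product bound is tight up to the constant. The property of having an isolated vertex has $C(f)\le n-1$ and $\deg(f)\le\binom n2$. The bound on $D(f)$ falls short of $\Omega(n^2)$, and that question remains open. We do obtain a quadratic bound whenever $C(f)=O(n)$.

### 1.1 Prior Work

The following is known for monotone properties.

(a) Rivest and Vuillemin [RV76] proved $D(f)\ge n^2/16$. Their method also gives quadratic degree bounds [DK99, ABKRT21].

(b) Kahn, Saks, and Sturtevant [KSS84] proved evasiveness when $n$ is a prime power, and a bound of $n^2/4-o(n^2)$ in general. Scheidweiler and Triesch [ST13] raised the constant to $1/3$.

(c) Yao [Yao88] proved that monotone bipartite graph properties are evasive.

(d) For containing a fixed, not necessarily induced, subgraph, Chakrabarti, Khot, and Shi [CKS01] proved a bound of $\binom n2-O(n)$. Babai, Banerjee, Kulkarni, and Naik [BBKN10] improved it to $\binom n2-O(1)$.

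(e) Black [Bla15] proved a bound of $\Omega(n^k)$ for $k$-uniform hypergraphs.

(f) Sun and Wang [SW26] proved an $\Omega(n^{3/2})$ bound for randomized algorithms. Their theorem and Main Theorem 3 are incomparable: they allow a stronger model, and we allow more properties.

Less is known without monotonicity.

(a) Individual hereditary properties are known to be evasive. A notable example is perfectness, due to Hougardy and Wagler [HW04].

(b) Every nontrivial graph property has degree $\Omega(n)$ [CPS22].

(c) The work closest to Main Theorem 1 concerns counting induced subgraphs. Dörfler, Roth, Schmitt, and Wellnitz [DRSW22] used $p$-groups to show that certain alternating sums over subgraphs are nonzero. Döring, Marx, and Wellnitz [DMW24] apply this technique to products of $p$-groups acting on blocks of vertices. Focke and Roth [FR22] showed that every nontrivial hereditary class admits, up to complementation, two sets of twin vertices between which a complete bipartite graph cannot be inserted. One such pair of sets accounts for at most $n^2/4$ vertex pairs.

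### 1.2 Technical Overview

#### Alternating Sums and Fixed Points

The coefficients of the polynomial of $f$ are alternating sums of values of $f$. Suppose that a $p$-group acts on the variables and preserves $f$. Modulo $p$, only the fixed points of this action contribute to the sum (Lemma 3.1). We therefore look for symmetric graphs on which the remaining sum is easy to evaluate.

#### Making Almost Every Pair Critical

Take a large set of twin vertices in a member of $\mathcal P$. By setting aside a bounded number of them, we can split the rest into two halves so that inserting a small complete bipartite graph between the halves leaves $\mathcal P$ (Lemma 4.2). This is a version of the critical edges of Focke and Roth. We then split both halves again, and continue recursively.

The difficulty is that $\mathcal P$ is not monotone, so one insertion could destroy the forbidden subgraph created by another. We resolve this by ordering the splits. An insertion that belongs to the *earliest* affected split has a witness that no other insertion touches (Lemma 4.3). The alternating sum then has exactly one nonzero term.

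#### Using Two Primes

Consider $r$ rows and $p>r$ columns of a bipartite graph. Rotating the columns leaves a symmetric function of the rows, as in Yao's proof for the monotone case. A nonconstant polynomial over $\mathbb F_p$ with only two values on $0,\dots,r$ has degree at least $r/2$. So a property of small degree cannot notice when $p$ columns are joined to these rows.

A single prime leaves a remainder of columns. Two primes remove it, because we may both add and delete columns.

#### Growing a Clique

For graphs, we pass from the empty graph to the complete graph without changing the value of $f$. A small certificate misses a clique of size $s\approx n^2/C(f)$, which we may therefore insert. Main Theorem 2 lets us join this clique to the remaining vertices, provided that $\deg(f)$ is much smaller than $sn$. We repeat this from both ends, and the two sequences of graphs meet in the middle.

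## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$ and identify a graph on $[n]$ with its edge set. For disjoint vertex sets $X$ and $Y$, we write $X\times Y$ for the set of pairs with one vertex in each.

A *graph property* is a function $f\colon 2^{\binom{[n]}2}\to\{0,1\}$ that is invariant under permuting the vertices. A *property of $m\times n$ bipartite graphs* is a Boolean function of $m\times n$ matrices that is invariant under permuting the rows and, independently, the columns.

#### Complexity Measures

Let $f\colon2^\Omega\to\{0,1\}$. A set $Q\subseteq\Omega$ is a *certificate at $G$* if $f(G')=f(G)$ whenever $G'\cap Q=G\cap Q$. The number $C(f)$ is the least integer such that every input has a certificate of at most that size.

For $A\subseteq\Omega$, put
$$\widehat f(A)=\sum_{B\subseteq A}(-1)^{|A\setminus B|}f(B).$$
By Möbius inversion, $f(G)=\sum_{A\subseteq G}\widehat f(A)$. Thus the numbers $\widehat f(A)$ are the coefficients of the multilinear polynomial of $f$. We let $\deg(f)$ be the largest size of a set $A$ with $\widehat f(A)\ne0$, and $\deg_p(f)$ the largest size of a set $A$ with $\widehat f(A)\not\equiv0\pmod p$.

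We use the following standard facts; see [BW02] for background.

- We have $C(f)\le D(f)$ and $\deg_p(f)\le\deg(f)\le D(f)$.
- Fixing variables increases neither $\deg$ nor $\deg_p$.
- The function $G\mapsto f(\Omega\setminus G)$ has the same $C$, $\deg$, and $\deg_p$ as $f$.

#### Blow-Ups and Twins

A *blow-up* of a graph $T$ replaces each vertex by a nonempty independent set, called its *class*, and each edge by a complete bipartite graph. We write $T[b]$ for the blow-up whose classes all have size $b$.

To *substitute* a graph $F$ for a vertex $v$ of $T$ is to replace $v$ by a copy of $F$ and to join every vertex of the copy to every neighbor of $v$.

A vertex set is a *twin set* of a graph if each of its permutations, extended by the identity, is an automorphism.

#### Extremal Results

We use three classical theorems.

- **Turán's theorem.** A graph with $w$ vertices and $e$ edges has an independent set of size at least $w^2/(2e+w)$.
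- **Kővári–Sós–Turán and Erdős** [KST54, Erd64]. Fix $k$ and $b$. A $k$-uniform hypergraph on $n$ vertices that contains no complete $k$-partite hypergraph with parts of size $b$ has $o(n^k)$ edges.
- **The induced Ramsey theorem** [NR77, AH78]. For every $k$-uniform hypergraph $F$ there is a $k$-uniform hypergraph $U$ such that every 2-coloring of the edges of $U$ has an induced copy of $F$ whose edges all have the same color. We need this only in Section 4.4.

## 3 Degree Bounds from Fixed Points

This section provides the two degree bounds that we use later. Both come from the orbit-counting argument of Rivest and Vuillemin [RV76]; see [DRSW22, DMW24] for its use with alternating sums.

**Lemma 3.1.** Let $\Gamma$ be a $p$-group that acts on a finite set $\Lambda$ with orbits $O_1,\dots,O_r$, and let $g\colon2^\Lambda\to\{0,1\}$ be $\Gamma$-invariant. For $S\subseteq[r]$, put $O_S=\bigcup_{i\in S}O_i$ and $\gamma(S)=g(O_S)$. Then
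$$\widehat g(O_S)\equiv\widehat\gamma(S)\pmod p.$$

*Proof.* The group $\Gamma$ permutes the subsets $B\subseteq O_S$, and the term $(-1)^{|O_S\setminus B|}g(B)$ is constant on each orbit of this action. An orbit with more than one element has size divisible by $p$. So, modulo $p$, only the fixed subsets contribute. These are the sets $O_{S'}$ with $S'\subseteq S$.

Each $|O_i|$ is a power of $p$, so $(-1)^{|O_i|}\equiv-1\pmod p$. The sign of the term for $O_{S'}$ is therefore congruent to $(-1)^{|S\setminus S'|}$. ∎

**Corollary 3.2.** In Lemma 3.1, suppose that $\gamma(\varnothing)=1$ and that $\gamma(S)=0$ for every nonempty $S$. Then $\deg_p(g)=|\Lambda|$.

*Proof.* We have $\widehat g(\Lambda)\equiv\widehat\gamma([r])=(-1)^r\pmod p$. ∎

The next lemma combines Yao's use of a cyclic group on one side of a bipartite graph [Yao88] with the root-counting bound for two-valued polynomials [GR97].

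**Lemma 3.3.** Let $p$ be a prime and let $1\le r<p$. Every separating property $g$ of $r\times p$ bipartite graphs has $\deg_p(g)\ge rp/2$.

*Proof.* Let $\mathbb Z_p$ rotate the columns. The orbits on the entries are the $r$ rows. Since $g$ is invariant under permuting the rows, the function $\gamma$ from Lemma 3.1 has the form $\gamma(S)=\varphi(|S|)$. Likewise, $\widehat\gamma(S)=a_{|S|}$ for some integers $a_0,\dots,a_r$. Hence
$$\varphi(j)=\sum_{i=0}^r a_i\binom ji\qquad\text{for }0\le j\le r.$$

Suppose that $\deg_p(g)<rp/2$. By Lemma 3.1, $a_i\equiv0\pmod p$ for all $i\ge r/2$. Because $r<p$, the expression
$$P(z)=\sum_{i<r/2}a_i\binom zi$$
is a polynomial over $\mathbb F_p$. It has degree less than $r/2$ and agrees with $\varphi$ on $0,\dots,r$.

The polynomial $P(P-1)$ has degree less than $r$ and has $r+1$ distinct roots, so it is zero. Thus $P$ is constant, and $\varphi(0)=\varphi(r)$. This contradicts the assumption that $g$ is separating. ∎

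## 4 Tight Bounds for Hereditary Properties

In this section we prove Main Theorem 1. Fix a nontrivial hereditary class $\mathcal P$ and a prime $p$.

By Ramsey's theorem, $\mathcal P$ contains all edgeless graphs or all complete graphs. Complementing every member of $\mathcal P$ changes neither $C(\Phi_n)$ nor $\deg_p(\Phi_n)$. So we assume that $\mathcal P$ contains all edgeless graphs. Fix a graph $H\notin\mathcal P$ and put $h=|V(H)|$. Note that $h\ge2$.

### 4.1 Splitting a Vertex

**Definition 4.1.** A graph $T$ is *safe* if all of its blow-ups belong to $\mathcal P$. If $T$ is not safe, we write $\tau(T)$ for the least $b$ such that $T[b]\notin\mathcal P$.

Every blow-up of $T$ is an induced subgraph of some $T[b]$. So $\tau(T)$ exists, and $T[b]\notin\mathcal P$ for all $b\ge\tau(T)$.

Suppose that $\mathcal P$ is defined by forbidden induced subgraphs with at most $h_0$ vertices. A copy of one of them meets each class of a blow-up in at most $h_0$ vertices. In this case, $\tau(T)\le h_0$ for every unsafe $T$.

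**Lemma 4.2.** Let $T$ be safe and let $v\in V(T)$. One can substitute an $h$-vertex graph for $v$ so that the resulting graph $T'$ is safe and has two nonadjacent new vertices $x,y$ for which $T'+xy$ is not safe.

*Proof.* Substituting the edgeless graph on $V(H)$ for $v$ gives a blow-up of $T$, which is safe. Substituting $H$ gives a graph with an induced copy of $H$, which is not safe. Add the edges of $H$ one at a time, and let $xy$ be the first edge whose addition makes the graph unsafe. ∎

We call this operation *splitting $v$*.

Fix an integer $d\ge1$. Let $T_0$ consist of one vertex, which we declare *active* of depth $0$. The graph $T_0$ is safe. As long as there is an active vertex $v_i$ of depth less than $d$ in $T_{i-1}$, we split it and obtain a safe graph $T_i$ with special vertices $x_i,y_i$. The vertices $x_i$ and $y_i$ are active, and their depth is one more than that of $v_i$. The other $h-2$ new vertices are *passive* and are never split.

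The process ends after $s=2^d-1$ steps. The graph $T_s$ has $(h-2)s$ passive vertices and $2^d$ active vertices, which we call *leaves*.

Each vertex of $T_s$ has a unique *ancestor* in each $T_i$, possibly itself. Each vertex of $T_i$ is the ancestor of some vertex of $T_s$. The definition of substitution gives the following rule.

> (∗) If two vertices of $T_s$ have distinct ancestors in $T_i$, then they are adjacent if and only if these ancestors are adjacent.

### 4.2 A Graph in Which Almost Every Pair Is Critical

Let $b$ be a power of $p$ with $b\ge\tau(T_i+x_iy_i)$ for all $i\in[s]$, and let $n\ge2^dhb$.

Divide $[n]$ into $\lfloor n/b\rfloor$ *blocks* of size $b$ and fewer than $b$ leftover vertices. Assign one block to each passive vertex of $T_s$. Distribute the other blocks among the leaves as evenly as possible; each leaf receives at least one. Assign the leftover vertices to an arbitrary leaf.

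This assignment defines a blow-up $B$ of $T_s$ on the vertex set $[n]$. Since $T_s$ is safe, $B\in\mathcal P$. By the ancestors of a block, or of a vertex of $B$, we mean the ancestors of the vertex of $T_s$ to which it is assigned.

A pair of blocks is *critical of rank $i$* if their ancestors in $T_i$ are $x_i$ and $y_i$. Such blocks have a common ancestor in each of $T_0,\dots,T_{i-1}$, and distinct ancestors from $T_i$ on. In particular, the rank is unique.

Let $\Lambda$ be the union of the sets $X\times Y$ over all critical pairs $\{X,Y\}$. By (∗), no pair in $\Lambda$ is an edge of $B$.

**Lemma 4.3.** Let $S$ be a nonempty set of critical pairs. Then the graph
$$B_S=B\cup\bigcup_{\{X,Y\}\in S}X\times Y$$
does not belong to $\mathcal P$.

*Proof.* Choose $\{X,Y\}\in S$ of least rank $i$. For each vertex $w$ of $T_i$, choose a block $X_w$ whose ancestor in $T_i$ is $w$. For $x_i$ and $y_i$, choose the blocks $X$ and $Y$.

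Consider distinct vertices $w,w'$ of $T_i$, and suppose that $\{X_w,X_{w'}\}\in S$. These two blocks have distinct ancestors in $T_i$, so the rank of the pair is at most $i$. By the choice of $i$, it equals $i$. Hence $\{w,w'\}=\{x_i,y_i\}$.

So $\{X,Y\}$ is the only member of $S$ among the chosen blocks. By (∗), these blocks induce a copy of $(T_i+x_iy_i)[b]$ in $B_S$. This graph is not in $\mathcal P$, and therefore neither is $B_S$. ∎

**Lemma 4.4.** We have
$$|\Lambda|\ge\binom n2-\frac{n^2}{2^{d+1}}-dhbn.$$

*Proof.* We count the vertex pairs outside $\Lambda$ in three groups.

- At most $bn$ pairs contain a leftover vertex.
- The blocks of one leaf contain at most $n/2^d+b$ vertices. So at most $n^2/2^{d+1}+bn/2$ pairs lie within the blocks of a single leaf.
- Every other pair either lies within one passive block, or has ancestors that first become distinct at some step $i$ and are then not $x_i$ and $y_i$.

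In both cases of the last group, there is a step $i$ with the following property. One endpoint lies in the block of a passive vertex created at step $i$, and the other endpoint has $v_i$ as its ancestor in $T_{i-1}$. For a fixed second endpoint, there are at most $d$ such steps, each with $(h-2)b$ choices for the first endpoint. So the last group has at most $d(h-2)bn$ pairs.

The lemma follows because $\tfrac32+d(h-2)\le dh$. ∎

**Lemma 4.5.** We have $\deg_p(\Phi_n)\ge|\Lambda|$.

*Proof.* Define $g\colon2^\Lambda\to\{0,1\}$ by $g(A)=\Phi_n(B\cup A)$. Let $\Gamma$ be the product of one copy of $\mathbb Z_b$ for each block, where each copy rotates its own block. This is a $p$-group of automorphisms of $B$. It preserves $\Lambda$, and so it preserves $g$.

The orbits of $\Gamma$ on $\Lambda$ are the sets $X\times Y$ for the critical pairs $\{X,Y\}$. Since $B\in\mathcal P$, Lemma 4.3 shows that Corollary 3.2 applies. Hence $\deg_p(\Phi_n)\ge\deg_p(g)=|\Lambda|$. ∎

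### 4.3 Proof of Main Theorem 1

*Proof of Main Theorem 1.* We treat the three bounds in turn.

**The degree.** Fix $d$. The graphs $T_i$ and the number $b$ do not depend on $n$. Lemmas 4.4 and 4.5 give
$$\deg_p(\Phi_n)\ge\binom n2-\frac{n^2}{2^{d+1}}-O(n).$$
Since $d$ is arbitrary, $\deg_p(\Phi_n)\ge(1-o(1))\binom n2$.

**The certificate complexity.** Fix $d$ again, and let $Q$ be a certificate at $B$. Consider two distinct leaves. Their ancestors first become distinct at some step $i$. Passive vertices are never split, so these ancestors are $x_i$ and $y_i$.

Suppose that the classes of the two leaves contain sets $X$ and $Y$ of size $b$ such that $X\times Y$ is disjoint from $Q$. Choose one block for each of the other vertices of $T_i$, as in the proof of Lemma 4.3. Together with $X$ and $Y$, these blocks induce $(T_i+x_iy_i)[b]$ in $B\cup(X\times Y)$. So this graph is not in $\mathcal P$. But it agrees with $B$ on $Q$, a contradiction.

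By the Kővári–Sós–Turán theorem, $Q$ therefore contains all but $o(n^2)$ of the pairs between the two classes. There are $2^d$ leaves, and their classes have size $n/2^d+O(1)$. Thus
$$|Q|\ge\binom n2-\frac{n^2}{2^{d+1}}-o(n^2).$$
Since $d$ is arbitrary, $C(\Phi_n)\ge(1-o(1))\binom n2$.

**Finitely many forbidden induced subgraphs.** Suppose that all of them have at most $h_0$ vertices. Let $b$ be the least power of $p$ with $b\ge h_0$. This value of $b$ works for every $d$, so we may let $d$ grow with $n$.

For $n\ge2hb$, choose $d=\lfloor\log_2(n/(hb))\rfloor$. Then $n\ge2^dhb$ and $n^2/2^{d+1}\le hbn$. Lemmas 4.4 and 4.5 give
$$\deg_p(\Phi_n)\ge\binom n2-(d+1)hbn=\binom n2-O(n\log n).\qquad∎$$

Our degree bound has a consequence for counting. The *Weisfeiler–Leman dimension* of a graph parameter is the least $k$ such that the parameter agrees on any two graphs that the $k$-dimensional Weisfeiler–Leman algorithm does not distinguish. For a finite linear combination of homomorphism counts from pairwise nonisomorphic graphs, this dimension equals the largest treewidth of a graph with nonzero coefficient [Neu24, LB24].

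**Corollary 4.6.** For every nontrivial hereditary class $\mathcal P$, the number of $n$-vertex induced subgraphs that belong to $\mathcal P$ is a graph parameter of Weisfeiler–Leman dimension $n-o(n)$.

*Proof.* The parameter equals $\sum_F\widehat{\Phi_n}(F)\cdot\#\mathrm{Sub}(F\to\cdot)$, where $F$ ranges over the isomorphism types of $n$-vertex graphs [DMW24, Section 5]. Each $\#\mathrm{Sub}(F\to\cdot)$ is $\#\mathrm{Hom}(F\to\cdot)/|\mathrm{Aut}(F)|$ plus a combination of homomorphism counts from graphs with fewer vertices. So an $n$-vertex graph $F$ has a nonzero coefficient in the homomorphism expansion exactly when $\widehat{\Phi_n}(F)\neq0$.

By Main Theorem 1, some such $F$ misses only $o(n^2)$ edges. An $n$-vertex graph of treewidth $w$ misses at least $\binom{n-w}2$ edges. So $F$ has treewidth $n-o(n)$. No graph in the expansion has treewidth above $n-1$. ∎

### 4.4 Hypergraphs

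For hypergraphs, we replace the recursion by one application of the induced Ramsey theorem. In a blow-up of a $k$-uniform hypergraph $T$, the edges are the $k$-sets that take one vertex from each class of some edge of $T$. Hereditary classes, safety, and $\tau$ are defined as before.

**Theorem 4.7.** Fix $k\ge2$, a prime $p$, and a nontrivial hereditary class $\mathcal P$ of $k$-uniform hypergraphs. Then $C(\Phi_n)$ and $\deg_p(\Phi_n)$ are both at least $(1-o(1))\binom nk$.

*Proof.* As before, we may assume that $\mathcal P$ contains all edgeless hypergraphs. Fix $H\notin\mathcal P$ and an integer $r\ge k$. Apply the induced Ramsey theorem to the disjoint union of $H$ and the complete $k$-uniform hypergraph on $r$ vertices. Let $U$ be the resulting hypergraph.

Let $T$ be an edge-maximal safe spanning subhypergraph of $U$. Color the edges of $T$ red and the other edges of $U$ blue. An induced copy of $H$ in $U$ with all edges red would be induced in $T$, which is impossible. So there is a set $R$ of $r$ vertices all of whose $k$-subsets are blue. By maximality, $T+e$ is unsafe for every $e\in\binom Rk$. Let $b$ be a power of $p$ that is at least $\tau(T+e)$ for all these $e$.

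For large $n$, we build a blow-up $B$ of $T$ on $[n]$. Every vertex of $T$ receives one *reserved* block of size $b$. In addition, all vertices of $R$ receive the same, largest possible, number of *free* blocks of size $b$. The $O(1)$ leftover vertices are assigned arbitrarily. Then $B\in\mathcal P$.

Call a set of $k$ free blocks *critical* if its blocks belong to distinct vertices of $R$. Let $\Lambda$ be the set of all transversals of critical sets. No member of $\Lambda$ is an edge of $B$, and
$$|\Lambda|=\binom rk\Bigl(\frac nr-O(1)\Bigr)^k.$$

Add to $B$ all transversals of a nonempty family of critical sets. Choose one of these critical sets, and let $e\in\binom Rk$ be the set of vertices to which its blocks belong. Its $k$ blocks, together with the reserved blocks of the vertices outside $e$, induce $(T+e)[b]$. So the result is not in $\mathcal P$. We rotate each free block independently and apply Corollary 3.2. This gives $\deg_p(\Phi_n)\ge|\Lambda|$.

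The same witness bounds certificates. For each $e\in\binom Rk$, consider the members of $\Lambda$ that belong to $e$ and lie outside a given certificate at $B$. They contain no complete $k$-partite hypergraph with parts of size $b$. By Erdős's theorem, the certificate has size at least $|\Lambda|-o(n^k)$.

The theorem follows because $\binom rk/r^k$ tends to $1/k!$ as $r\to\infty$. ∎

## 5 Separating Properties of Bipartite Graphs

In this section we prove Main Theorem 2. Lemma 3.3 lets us add or delete a prime number of columns. The following case of the periodicity lemma of Fine and Wilf [FW65] shows that two primes are enough.

**Lemma 5.1.** Let $p$ and $q$ be distinct primes with $p+q\le n$. Let $F$ be a function on $\{0,\dots,n\}$ such that $F(x)=F(x+\ell)$ whenever $\ell\in\{p,q\}$ and $x+\ell\le n$. Then $F$ is constant.

*Proof.* On $\{0,\dots,p+q-1\}$, the map $x\mapsto(x+p)\bmod(p+q)$ either adds $p$ or subtracts $q$. So it preserves $F$. The map is a single cycle, because $p$ and $p+q$ are coprime. Hence $F$ is constant on this set. For $x\ge p+q$, use $F(x)=F(x-p)$ and induction. ∎

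*Proof of Main Theorem 2.* By transposing, we may assume that $m\le n$. If $n<8$, then $mn/512<1$, and the bound holds because $f$ is not constant. So let $n\ge8$. By Bertrand's postulate, there are primes $p$ and $q$ with
$$n/8<p\le n/4<q\le n/2.$$

Partition the rows into groups $X_1,\dots,X_t$. If $m<16$, use singletons. Otherwise, use sixteen groups of size $\lfloor m/16\rfloor$ or $\lceil m/16\rceil$. In both cases, $m/32\le|X_i|<p$ for every $i$.

For $0\le x\le n$, let $M_i(x)$ be the following matrix. The rows in $X_1,\dots,X_{i-1}$ consist of ones. The rows in $X_i$ have ones in exactly the first $x$ columns. All other rows consist of zeros.

Suppose that $\deg(f)<mn/512$.

**Claim 5.2.** If $\ell\in\{p,q\}$ and $x+\ell\le n$, then $f(M_i(x))=f(M_i(x+\ell))$.

*Proof of the claim.* Let $Y$ be the set of columns $x+1,\dots,x+\ell$. Fix all entries outside $X_i\times Y$ as in $M_i(x)$. The fixed entries are invariant under permuting $X_i$ and under permuting $Y$. So the restriction $g$ of $f$ is a property of $|X_i|\times\ell$ bipartite graphs. Moreover,
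$$\deg_\ell(g)\le\deg(f)<\frac{mn}{512}<\frac{|X_i|\,\ell}2.$$
By Lemma 3.3, $g$ is not separating. Its all-zero input corresponds to $M_i(x)$, and its all-one input corresponds to $M_i(x+\ell)$. ◁

By Lemma 5.1, $f(M_i(0))=f(M_i(n))$ for every $i$. We also have $M_i(n)=M_{i+1}(0)$ for $i<t$. Hence $f$ takes the same value on the all-zero matrix $M_1(0)$ and the all-one matrix $M_t(n)$. This contradicts the assumption that $f$ is separating. ∎

## 6 Separating Properties of Graphs

In this section we prove Main Theorem 3. We first restate Main Theorem 2 as an operation on graphs.

**Lemma 6.1.** Let $f$ be a graph property. Let $X$ and $Y$ be disjoint twin sets of a graph $G$, with no edges between them. If $|X||Y|>512\deg(f)$, then $f(G\cup(X\times Y))=f(G)$.

*Proof.* The function $A\mapsto f(G\cup A)$ on subsets of $X\times Y$ is a property of bipartite graphs. Its degree is less than $|X||Y|/512$. By Main Theorem 2, it is not separating. ∎

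We also need a standard bound on certificates.

**Lemma 6.2.** Every separating property $f$ of graphs on $n\ge2$ vertices has $C(f)\ge n/2$.

*Proof.* Let $Q_0$ and $Q_1$ be smallest certificates at the empty and the complete graph, respectively. For every vertex permutation $\pi$, the set $\pi Q_1$ is also a certificate at the complete graph. It must meet $Q_0$, since otherwise $f$ would take both values on the graph with edge set $\pi Q_1$.

For a uniformly random $\pi$, the expected size of $Q_0\cap\pi Q_1$ is $|Q_0||Q_1|/\binom n2$. Thus $C(f)^2\ge\binom n2\ge n^2/4$. ∎

*Proof of Main Theorem 3.* Write $C=C(f)$ and put $s=\lceil n^2/(12C)\rceil$. By Lemma 6.2,
$$1\le s\le\lceil n/6\rceil\le\lfloor n/2\rfloor.$$
Suppose that $C\deg(f)<n^3/55296$. Since $55296=108\cdot512$, we get
$$512\deg(f)<\frac{n^3}{108\,C}\le\frac{sn}9.\tag{1}$$

Let $S_j$ be the $n$-vertex graph whose edges are all pairs that meet a fixed set of $j$ vertices. In particular, $S_0$ is the empty graph.

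**Claim 6.3.** Let $j\ge0$ and $a$ be integers with $s/3\le a\le s$ and $j+a\le\lceil n/2\rceil$. Then $f(S_j)=f(S_{j+a})$.

*Proof of the claim.* Let $W$ be the set of the other $n-j$ vertices of $S_j$. This set is independent, and $|W|\ge n/2$ because $a\ge1$.

Take a certificate $Q$ at $S_j$ with $|Q|\le C$. By Turán's theorem and Lemma 6.2, $W$ has a subset that contains no pair of $Q$ and has size at least
$$\frac{|W|^2}{2C+|W|}\ge\frac{n^2/4}{2C+n/2}\ge\frac{n^2}{12C}.$$
Its size is an integer, so it is at least $s$. Let $A$ consist of $a$ of its vertices, and put $G=S_j\cup\binom A2$. Since $G$ agrees with $S_j$ on $Q$, we have $f(G)=f(S_j)$.

The sets $A$ and $W\setminus A$ are twin sets of $G$ with no edges between them. Moreover, $|W\setminus A|\ge\lfloor n/2\rfloor\ge n/3$. So the product of their sizes is at least $sn/9$. By (1) and Lemma 6.1, joining them does not change the value of $f$. The resulting graph is isomorphic to $S_{j+a}$. ◁

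**Claim 6.4.** For $j\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$, we have $f(S_j)=f(S_0)$.

*Proof of the claim.* We have $j\ge s$. Write $j$ as a sum of $\lceil j/s\rceil$ integers that differ by at most one. Each summand is at most $s$ and at least $\max\{1,\lfloor s/2\rfloor\}\ge s/3$. Now apply Claim 6.3 once for each summand. ◁

The property $G\mapsto f(\overline G)$ is also separating, and it has the same certificate complexity and degree as $f$. Applying Claim 6.4 to both properties gives
$$f(S_{\lfloor n/2\rfloor})=f(S_0)\qquad\text{and}\qquad f\bigl(\overline{S_{\lceil n/2\rceil}}\bigr)=f(K_n).$$

The graph $\overline{S_{\lceil n/2\rceil}}$ consists of a clique on $\lfloor n/2\rfloor$ vertices and $\lceil n/2\rceil$ isolated vertices. These are two twin sets, and the product of their sizes is at least $sn/2$. By (1) and Lemma 6.1, joining them does not change the value of $f$. The resulting graph is isomorphic to $S_{\lfloor n/2\rfloor}$.

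Hence $f(K_n)=f(S_0)$, a contradiction. This proves the product bound. The bound on $D(f)$ follows from $D(f)^2\ge C(f)\deg(f)$ and $236^2>55296$. ∎

**Remark 6.5.** With cliques of size $s$, the two steps in Claim 6.3 tolerate complexity of order $n^2/s$ and $sn$, respectively. They balance at $s=\sqrt n$. Since the product bound is tight, a quadratic bound on $D(f)$ would need more than this trade-off.
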